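\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\QED}{\ Q.E.D.\medskip}

\title{Borel Summation of Modified $A$-Hypergeometric Series by Contiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Castro-Jim\'enez, Fern\'andez-Fern\'andez, Koike and Takayama proved that certain divergent solutions of modified $A$-hypergeometric systems are Borel summable in all but finitely many directions. We give a short proof that uses no $D$-module theory. Contiguity relations reduce the parameter shifts of the series to finitely many. These satisfy an ordinary differential system with a double pole, and Gronwall's inequality bounds their Borel transforms. Counting the steps of the reduction also gives the theorem of the same authors on Gevrey asymptotic expansions along a coordinate hyperplane.
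\end{abstract}

\tableofcontents

\section{Introduction}

To an integer $d\times n$ matrix $A=(a_{ij})$ of rank $d$ and a vector $\beta\in\CC^d$, I.~M.~Gel'fand, M.~I.~Graev, M.~M.~Kapranov and A.~V.~Zelevinsky \cite{GGZ,GKZ} attached the $A$-hypergeometric system $H_A(\beta)$. It consists of the Euler operators $\sum_j a_{ij}x_j\partial_j-\beta_i$ and the binomials $\partial^u-\partial^{u'}$ with $u,u'\in\NN^n$ and $Au=Au'$. For very generic $\beta$, each basis of $\RR^d$ chosen among the columns $a_1,\ldots,a_n$ gives explicit solutions $\phi_v$, the $\Gamma$-series. They may diverge, and their Gevrey orders were found by M.~C.~Fern\'andez-Fern\'andez \cite{Fer}. N.~Takayama introduced a system that describes solutions along the curves $t^wx=(t^{w_1}x_1,\ldots,t^{w_n}x_n)$.

\begin{definition}\rm (\cite{Tak})
For $w\in\ZZ^n$ and $\alpha\in\CC$, the {\it modified system} $H_{A,w,\alpha}(\beta)$ consists of the operators
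$$
\sum_j a_{ij}x_j\partial_j-\beta_i,\qquad
\sum_j w_jx_j\partial_j-t\partial_t-\alpha,\qquad
t^{\ell}\partial^u-t^{\ell'}\partial^{u'},
$$
where $1\le i\le d$, and $(u,\ell),(u',\ell')\in\NN^{n+1}$ satisfy $Au=Au'$ and $w\cdot u+\ell=w\cdot u'+\ell'$.
\end{definition}

By the chain rule, $\psi=t^{-\alpha}\phi_v(t^wx)$ is a formal solution of this system. The main theorem of F.-J.~Castro-Jim\'enez, M.~C.~Fern\'andez-Fern\'andez, T.~Koike and N.~Takayama \cite[Theorem 8]{CFKT} concerns a weight $w$ that makes $A$ homogeneous when it is added as a new row. It says that $\psi$ is Borel summable in all but finitely many directions, and that the sums solve the modified system. Those authors also treat other weights, under a condition on the Newton polytope. They deduce that $\phi_v$ is the asymptotic expansion of a holomorphic solution along a coordinate hyperplane \cite[Proposition 5 and Theorem 9]{CFKT}. We give a new proof of these results. The results of \cite{CFKT} on slopes and on dimensions of solution spaces are neither used nor reproved.

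The proof in \cite{CFKT} views the Borel transform as a solution of a second hypergeometric system. For the first result it relies on Hotta's theorem that this system is regular holonomic. For the second it also needs Mebkhout's constructibility theorem, the description of the singular locus, Nilsson expansions at infinity, and a theorem of Matusevich, Miller and Walther on rank jumps. We need none of these.

The key to our proof is to consider at once the series $\Psi_a$ with shifted parameters $\beta-a$, $a\in\ZZ^d$. Differentiation shifts $a$, so the Euler equations become linear recurrences. For example, if $A=(1,2)$ and $w=(0,1)$, they read
$$x_1\Psi_{a+1}+2x_2\Psi_{a+2}=t(\beta-a)\Psi_a .$$
They express every $\Psi_a$ with $a\ge0$ through $\Psi_0$ and $\Psi_1$, with coefficients polynomial in $t$. This pair then satisfies a differential system with a double pole, whose Borel transform is easy to estimate.

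The paper is organized in the following way. Section \ref{sec:borel} collects the facts on Borel summation that we use. Section \ref{sec:cont} carries out the reduction for any $A$. Section \ref{sec:main} proves the main theorem (Theorem \ref{thm:main}). Section \ref{sec:rev} adds a count of the reduction steps and proves the remaining results (Theorem \ref{thm:general} and Corollary \ref{cor:hyperplane}).

The ingredients have earlier sources. The recurrences are those of the GG-systems of Gel'fand and Graev \cite{GG}. Reduction by the Newton filtration goes back to Kouchnirenko \cite{Kou}, and is used for hypergeometric systems by Adolphson \cite{Ado} and for Brieskorn lattices by Douai and Sabbah \cite{DS}. Inverting the shifts by means of the facets of a cone is an idea of Dwork, used also by Beukers \cite{Beu}. The study of a system with a double pole through its Borel transform is classical; see \cite{LR} and its references. The expansion (\ref{eq:taylor}) below is also the starting point of \cite[Proposition 5]{CFKT}. Our contribution is the combination of these tools and the estimate of Lemma \ref{lem:count}. We prove each of the steps.

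Under additional assumptions on $A$, Gevrey solutions have also been obtained as asymptotic expansions of exponential integrals \cite{CG,CFG}. That approach requires the construction of integration cycles in a torus, which we do not need.

\section{Generalities on Borel summation}\label{sec:borel}

Let $\kappa>0$ and $f=\sum_{\ell\ge0}f_\ell(x)t^{\gamma+\ell}$, where $\gamma\in\CC$ and the $f_\ell$ are holomorphic on an open set $U$. Powers and sectors are taken on the Riemann surface of the logarithm. Put $z=t^\kappa$. The Borel transformation $\cB$ acts termwise by $z^\lambda\mapsto\zeta^\lambda/\Gamma(1+\lambda)$, for all $\lambda\in\CC$. Hence
\begin{equation}\label{eq:rules}
\cB[z^{-1}f]=\partial_\zeta\cB[f],\qquad \cB[z\partial_zf]=\zeta\partial_\zeta\cB[f].
\end{equation}

\begin{definition}\rm
The series $f$ is {\it $\kappa$-summable in the direction $\theta$} at $x^0\in U$ if there are a neighborhood $U'$ of $x^0$ and a sector $\Sigma=\{|\arg\zeta-\kappa\theta|<\delta\}$ with the following properties. The series $\cB[f]$ converges for $x\in U'$ and small $|\zeta|$, it extends holomorphically to $U'\times\Sigma$, and there $|\cB[f]|\le Ce^{c|\zeta|}$ for $|\zeta|\ge1$. The growth is of {\it minimal type} if every $c>0$ is allowed, with $C$ depending on $c$.
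\end{definition}

Summability depends only on $\theta$ modulo $2\pi$, and we count directions in this way. If $\re\gamma>-\kappa$, the Borel sum is
\begin{equation}\label{eq:laplace}
\cS_\theta[f](x,t)=\int_0^{e^{i\kappa\theta}\infty}e^{-\zeta/z}\,\cB[f](x,\zeta)\,\frac{d\zeta}{z}.
\end{equation}
This integral gives back each monomial. For other $\gamma$ we set aside finitely many terms of $f$ and add them back after integrating. The loop integral of \cite[Section 5]{CFKT} also gives back each monomial, so it defines the same function.

We use two standard facts \cite{Bal}. First, $\cS_\theta[f]$ is holomorphic for small $t$ in a sector of opening greater than $\pi/\kappa$ bisected by $\theta$, and on closed subsectors
\begin{equation}\label{eq:gevrey}
\Big|t^{-\gamma}\cS_\theta[f]-\sum_{\ell<N}f_\ell t^\ell\Big|\le C^{N+1}\,\Gamma(1+N/\kappa)\,|t|^N\qquad(N\in\NN),
\end{equation}
uniformly for $x$ near $x^0$. This follows by inserting the Taylor remainder of $\cB[f]$ in (\ref{eq:laplace}). One says that $f$ is the Gevrey asymptotic expansion of order $1+1/\kappa$ of its sum. Second (Watson's lemma), a holomorphic function on such a sector whose Gevrey expansion of this order is zero vanishes identically.

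\begin{lemma}\label{lem:solution}
Let $P$ be a linear differential operator with coefficients polynomial in $(x,t)$. If $f$ is $\kappa$-summable in the direction $\theta$ and $Pf=0$, then $P\cS_\theta[f]=0$.
\end{lemma}

{\it Proof.} By Cauchy's inequalities, (\ref{eq:gevrey}) can be differentiated in $x$ and $t$. So $P\cS_\theta[f]$ has the Gevrey expansion $Pf=0$, and Watson's lemma applies.\QED

\section{On the contiguity of $\Gamma$-series}\label{sec:cont}

We write $|p|$ for the sum of the coordinates of a vector, $\|\cdot\|$ for the maximum norm, and $\Gamma(1+p)=\prod_j\Gamma(1+p_j)$. The letter $C$ denotes constants that may change from line to line.

\subsection{The shifted series}

Let $\sigma\subseteq\{1,\ldots,n\}$ be a {\it simplex}, that is, the index set of a basis of $\RR^d$ among the columns of $A$. Let $h$ be the linear form with $h(a_i)=1$ for $i\in\sigma$, and put
$$
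s_j=h(a_j)=|A_\sigma^{-1}a_j|,\qquad \eta=\{j:\ s_j\ge1\},\qquad \nu(p)=\sum_{j\in\eta}(s_j-1)p_j .
$$
Let $\Delta$ be the convex hull of $0$ and the $a_j$, $j\in\eta$, and let $Q=\RR_{\ge0}\Delta$. For each facet $T$ of $\Delta$ not containing $0$, let $h_T$ be the linear form equal to $1$ on $T$. Put
$$\omega(a)=\max_T h_T(a)\qquad(a\in\RR^d).$$
This function is subadditive, and $\Delta=\{a\in Q:\omega(a)\le1\}$. So on $Q$ it is nonnegative and comparable to the norm. The cones over the facets $T$ cover $Q$, and $\omega=h_T$ on the cone over $T$. Fix a cyclic group $\Lambda\subset\QQ$ containing the values of $h$ and $\omega$ on $\ZZ^d$.

Let $v\in\CC^n$ be {\it associated with} $\sigma$, that is, $Av=\beta$ and $v_j\in\NN$ for $j\notin\sigma$. We assume that $\beta$ is very generic, and use only the following two conditions. First, $v_i\notin\ZZ$ for $i\in\sigma$. Second, $g(\beta)\notin\ZZ$ for each primitive integral linear form $g$ that defines a facet of $Q$ and is nonnegative on $Q$. Both hold outside a locally finite union of hyperplanes. For $a\in\ZZ^d$ put
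$$P_a=\{p\in v+\ZZ^n:\ Ap=\beta-a,\ \ p_j\in\NN\text{ for }j\notin\sigma\}.$$
The $\Gamma$-series with exponent $v$ is $\phi_v=\Gamma(1+v)\sum_{p\in P_0}x^p/\Gamma(1+p)$.

We consider weights $w\in\ZZ^n$ such that, for some $\kappa>0$,
\begin{equation}\tag{W}
w\cdot u=\kappa\,\nu(u)\quad\text{for all }u\in\ker A.
\end{equation}
Put $z=t^\kappa$, $\rho=(w\cdot v-\alpha)/\kappa-\nu(v)$ and $\mu=\rho+h(\beta)$. Define
$$
F_a=\sum_{p\in P_a}\frac{x^p}{\Gamma(1+p)}\,z^{\rho+h(a)+\nu(p)},\qquad
\Psi_a=F_a\big|_{x_j=0\ (j\notin\eta)} .
$$
By (W), the series $\psi=t^{-\alpha}\phi_v(t^wx)$ equals $\Gamma(1+v)F_0$. As $\nu\ge0$ on $P_0$, it is a power of $t$ times a formal power series in $t$. Collecting the powers of the $x_j$ with $j\notin\eta$ gives
\begin{equation}\label{eq:taylor}
\psi=\Gamma(1+v)\sum_{m}\frac{x^m}{m!}\,z^{-h(Am)}\,\Psi_{Am},
\end{equation}
where $m$ runs over the vectors of $\NN^n$ that vanish on $\eta$.

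Applying $h$ to $Ap=\beta-a$ shows that
\begin{equation}\label{eq:degree}
|p|+\big(\rho+h(a)+\nu(p)\big)=\mu+\sum_{j\notin\eta}(1-s_j)p_j\qquad(p\in P_a).
\end{equation}
Termwise differentiation gives $z\partial_j\Psi_a=\Psi_{a+a_j}$ for $j\in\eta$. Therefore the equations $Ap=\beta-a$ and (\ref{eq:degree}) become the {\it contiguity relations}
\begin{align}
\sum_{j\in\eta}a_j\,x_j\Psi_{a+a_j}&=z(\beta-a)\Psi_a,\label{eq:R1}\\
z^2\partial_z\Psi_a&=\mu z\Psi_a-\sum_{j\in\eta}x_j\Psi_{a+a_j}.\label{eq:R2}
\end{align}
The first is a vector equation with $d$ components.

\begin{lemma}\label{lem:conv}
There is an open ball $U\subset\CC^n$ such that, for all $a\in\ZZ^d$ and $\lambda\in\Lambda$, the series $\cB[z^{-\lambda}F_a]$ converges absolutely and locally uniformly for $x\in U$ and $0<|\zeta|<2$.
\end{lemma}

{\it Proof.} For $y$ in finitely many fixed cosets of $\ZZ$ in $\CC$ we have
\begin{equation}\label{eq:gamma}
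|1/\Gamma(1+y)|\le C^NN^{-\re y}\qquad\text{if } N\ge\max(1,|y|).
\end{equation}
Indeed, use the functional equation to move $y$ into the strip $0\le\re y<1$. If $\re y\ge0$, apply $N^\ell/\ell!\le e^N$. Otherwise bound each factor that appears by $CN$.

The term of index $p$ is $x^p\zeta^{p_0}/\big(\Gamma(1+p)\Gamma(1+p_0)\big)$, where $p_0=\rho+h(a)+\nu(p)-\lambda$. It is determined by $k=(p_j)_{j\notin\sigma}$. There is a constant $c$, independent of $a$ and $\lambda$, such that $p_0,\ldots,p_n$ have modulus at most $N=c|k|$ for all but finitely many $k$. By (\ref{eq:degree}) the sum of their real parts is at least $\re\mu-\lambda$. So by (\ref{eq:gamma}) the coefficient is at most $C^NN^{\lambda-\re\mu}$, with $C$ independent of $a$ and $\lambda$. Finally, $x^p\zeta^{p_0}$ is a fixed monomial times
$$\prod_{j\notin\sigma}\big(x_j\,x_\sigma^{-A_\sigma^{-1}a_j}\,\zeta^{\max(s_j-1,0)}\big)^{k_j}.$$
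Take a ball on which $x_\sigma$ is close to $(1,\ldots,1)$ and the other coordinates are small.\QED

Taking $\lambda$ very negative, we see that the coefficient of each power of $z$ in $F_a$ is holomorphic on $U$.

\subsection{Reduction to finitely many series}

Let $K=\CC(x_j:j\in\eta)$, and let $R$ be the $K$-algebra spanned by the Laurent monomials $X^a$, $a\in Q\cap\ZZ^d$. Filter it by $\deg X^a=\omega(a)$, and put $E_i=\sum_{j\in\eta}a_{ij}x_jX^{a_j}$. The next lemma is a form of Kouchnirenko's generic nondegeneracy \cite{Kou}.

\begin{lemma}\label{lem:nondeg}
There is an integer $L\ge1$ such that, for each $j\in\eta$ with $\omega(a_j)=1$,
\begin{equation}\label{eq:null}
X^{La_j}=G_{0j}+\sum_{i=1}^dG_{ij}E_i
\end{equation}
with $G_{0j},G_{ij}\in R$, $\deg G_{0j}<L$ and $\deg G_{ij}\le L-1$.
\end{lemma}

{\it Proof.} The ring $\gr R$ has a basis $[a]$, in which $[a][b]$ is $[a+b]$ if $\omega(a+b)=\omega(a)+\omega(b)$ and is $0$ otherwise. Let $\bar E_i$ be the class of $E_i$ in degree $1$. It suffices to show that each $[a_j]$ of degree $1$, $j\in\eta$, is nilpotent modulo the $\bar E_i$, since a homogeneous identity of degree $L$ lifts to (\ref{eq:null}). So we show that these $[a_j]$ lie in every prime ideal containing the $\bar E_i$.

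Let $K'$ be the residue field of such a prime, let $\xi_j\in K'$ be the images of these $[a_j]$, and put $J=\{j:\xi_j\ne0\}$. Suppose that $k\in J$. As the characteristic is zero, $\partial/\partial x_k$ extends to a derivation $D$ of $K'$. For $u\in\NN^J$ we have $\xi^u\ne0$, so $\prod_j[a_j]^{u_j}=[A_Ju]$ and $|u|=\omega(A_Ju)$. Thus $|u|$ and $D(\xi^u)/\xi^u=\sum_j u_jD\xi_j/\xi_j$ depend only on $A_Ju$. Hence the vectors $(1)_{j\in J}$ and $(D\xi_j/\xi_j)_{j\in J}$ are $K'$-linear combinations of the rows of $A_J$. The equations $\sum_{j\in J}a_{ij}x_j\xi_j=0$ now give
$$\sum_{j\in J}x_j\xi_j=0,\qquad\sum_{j\in J}x_jD\xi_j=0 .$$
Apply $D$ to the first and subtract the second. We get $\xi_k=0$, a contradiction.\QED

We shrink the ball $U$ so that its closure avoids the poles of the coefficients of the $G_{0j}$ and $G_{ij}$. The set $V=\{a\in Q\cap\ZZ^d:\omega(a)<nL\}$ is finite and contains $0$.

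\begin{proposition}\label{prop:step}
For $a\in(Q\cap\ZZ^d)\setminus V$, the series $\Psi_a$ is a sum of at most $C$ terms $c(x)z^k\Psi_{a'}$, where $k\in\{0,1\}$, $a'\in Q\cap\ZZ^d$, $c$ is holomorphic on $U$, and
$$\omega(a')<\omega(a),\qquad\omega(a')+k\le\omega(a),\qquad|c|\le C(1+\|a\|)^k .$$
In particular, each $\Psi_a$ with $a\in Q\cap\ZZ^d$ is an ${\cal O}(U)[z]$-linear combination of the $\Psi_b$, $b\in V$.
\end{proposition}

{\it Proof.} Write $a=\sum k_ja_j$ with real $k_j\ge0$ and all $a_j$ on one facet $T$. Then $\sum k_j=\omega(a)\ge nL$, so some $k_j\ge L$. Thus $a=La_j+b$ with $b\in Q\cap\ZZ^d$ and $\omega(b)=\omega(a)-L$. Multiply (\ref{eq:null}) by $X^b$ and apply the $K$-linear map $X^{a'}\mapsto\Psi_{a'}$. By (\ref{eq:R1}), this map sends $X^{a'}E_i$ to $z(\beta_i-a'_i)\Psi_{a'}$. The terms from $G_{0j}$ have $k=0$ and $\omega(a')<\omega(a)$. The others have $k=1$ and $\omega(a')\le\omega(a)-1$. The last assertion follows by induction on $\omega(a)\in\Lambda$.\QED

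\section{Summability in the homogeneous case}\label{sec:main}

Suppose that $(1,\ldots,1)$ is not in the row span of $A$, but is in the span of $w$ and the rows of $A$. Then there is a unique rational number $r\ne0$ such that
\begin{equation}\label{eq:r}
|u|=-r\,w\cdot u\qquad(u\in\ker A).
\end{equation}
The formal solutions considered in \cite[Theorem 8]{CFKT} are the series $\psi=t^{-\alpha}\phi_v(t^wx)$, with $v$ associated with a simplex $\sigma$, that have the form $\sum_{\ell\ge0}C_\ell(x)t^{\gamma+\ell}$.

\begin{theorem}\label{thm:main}
Let $\beta$ be very generic, let $\psi$ be such a series, and suppose that $r>0$. There is a non-empty open set $U\subset\CC^n$ such that, at each $x\in U$, the series $\psi$ is $1/r$-summable in all but finitely many directions, with growth of minimal type. Its Borel sums are holomorphic solutions of $H_{A,w,\alpha}(\beta)$.
\end{theorem}

\begin{remark}\rm
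If $r<0$, the first lines of the proof give $s_j\le1$ for all $j$. Then $\phi_v$ converges and there is nothing to sum. In \cite{CFKT} the number $r+1$ is introduced as the Gevrey index of $\psi$ and then computed by (\ref{eq:r}). The agreement also follows from the theorem. Indeed, by Ramis's Tauberian theorem (see \cite{Bal}), a series that is $1/r$-summable in all but finitely many directions and has Gevrey index less than $r+1$ converges. The hypotheses of \cite{CFKT} that $r\gamma\notin\ZZ$ and that the enlarged matrix is pointed are not needed.
\end{remark}

We first sum the series $\Psi_b$, $b\in V$, for any weight satisfying (W). Let $Y=(\Psi_b)_{b\in V}$. By (\ref{eq:R2}) and Proposition \ref{prop:step},
\begin{equation}\label{eq:ode}
z^2\partial_zY=(M_0+M_1z+\cdots+M_qz^q)\,Y
\end{equation}
for some $q\ge1$ and some matrices $M_k(x)$ holomorphic on $U$. Put $Y_\lambda=\cB[z^{-\lambda}Y]$ for $\lambda\in\Lambda$. Call $\theta$ {\it regular} at $x^0\in U$ if no non-zero eigenvalue of $M_0(x^0)$ has argument $\kappa\theta$ modulo $2\pi$. A bounded interval contains only finitely many $\theta$ that are not regular.

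\begin{proposition}\label{prop:ode}
Let $\theta$ be regular at $x^0$. There are a neighborhood $U'$ of $x^0$ and a sector $\Sigma=\{|\arg\zeta-\kappa\theta|<\delta\}$ such that every $Y_\lambda$ extends holomorphically to $U'\times\Sigma$, with growth of minimal type.
\end{proposition}

{\it Proof.} Multiply (\ref{eq:ode}) by $z^{-\lambda-1}$ and apply (\ref{eq:rules}). We get
\begin{equation}\label{eq:borelode}
\partial_\zeta Y_\lambda=Y_{\lambda+1},\qquad
(\zeta-M_0)Y_{\lambda+1}=-\lambda Y_\lambda+\sum_{k=1}^qM_kY_{\lambda+1-k}.
\end{equation}
Choose a ball $U'$ around $x^0$, relatively compact in $U$, and $\delta>0$ so small that $\|(\zeta-M_0)^{-1}\|\le C/|\zeta|$ for $x\in U'$, $\zeta\in\Sigma$ and $|\zeta|\ge1$. Fix $\lambda$ and $\varepsilon>0$, and put $W=(\varepsilon^{-i}Y_{\lambda+i})_{0\le i<q}$. By (\ref{eq:borelode}), with $\lambda+q-1$ in place of $\lambda$ in the second equation, $W$ satisfies in this region a holomorphic linear system
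$$\partial_\zeta W=\big(\varepsilon{\cal J}+O(1/|\zeta|)\big)W,$$
where ${\cal J}$ is a shift matrix of norm at most $1$. By Lemma \ref{lem:conv}, $W$ is holomorphic for $0<|\zeta|<2$, so it extends to $U'\times\Sigma$. Gronwall's inequality along rays gives $\|W\|\le C|\zeta|^{C}e^{\varepsilon|\zeta|}$ for $|\zeta|\ge1$, with $C$ depending on $\lambda$ and $\varepsilon$. Since $\varepsilon$ is arbitrary, the growth is of minimal type.\QED

{\it Proof (of Theorem \ref{thm:main}).} For $j\notin\sigma$, let $b_j\in\ker A$ have $j$-th coordinate $1$ and vanish outside $\sigma\cup\{j\}$. The series $\phi_v$ contains the monomials $x^{v+\ell b_j}$ for infinitely many $\ell\in\NN$. The exponents of $t$ in $\psi$ are bounded below, so $w\cdot b_j\ge0$. Hence $s_j-1=-|b_j|=r\,w\cdot b_j\ge0$, and $\eta=\{1,\ldots,n\}$.

For $u\in\ker A$ we now have $\nu(u)=h(Au)-|u|=r\,w\cdot u$, which is (W) with $\kappa=1/r$. Moreover $\psi=\Gamma(1+v)\Psi_0$, and $\Psi_0$ is a component of $Y$. Proposition \ref{prop:ode} gives summability in every regular direction, and Lemma \ref{lem:solution} shows that the sums are solutions.\QED

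\begin{remark}\rm
Since the growth is of minimal type, (\ref{eq:laplace}) converges for all $t$ with $|\arg t-\theta|<\pi/(2\kappa)$. So if the direction $0$ is regular we may put $t=1$, and $\cS_0[\psi](x,1)$ solves $H_A(\beta)$.
\end{remark}

\begin{example}\rm
Let $A=(1,2)$, $w=(0,1)$, $v=(\beta,0)$ and $\alpha=0$, so that $z=t$ and $\mu=\beta$. The contiguity relations give
$$
z^2\partial_z\begin{pmatrix}\Psi_0\\ \Psi_1\end{pmatrix}
=\left[\begin{pmatrix}0&-x_1/2\\0&x_1^2/(4x_2)\end{pmatrix}
+z\begin{pmatrix}\beta/2&0\\-\beta x_1/(4x_2)&(\beta+1)/2\end{pmatrix}\right]
\begin{pmatrix}\Psi_0\\ \Psi_1\end{pmatrix}.
$$
The only non-zero eigenvalue of $M_0$ is $x_1^2/(4x_2)$. So $\psi$ is $1$-summable in every direction other than $2\arg x_1-\arg x_2$, as found in \cite{CFKT} from the Gauss function.
\end{example}

\section{Summability revisited}\label{sec:rev}

We now allow columns with $s_j<1$, under the assumption
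\begin{equation}\tag{U}
\omega(a_j)<1\quad\text{for all }j\notin\eta .
\end{equation}
This says that every facet of $\Delta$ not containing $0$ is also a facet of the convex hull of $0,a_1,\ldots,a_n$, with the same columns on it. It is the umbrella condition $\Phi_{A_\eta}^{F,d-1}\subseteq\Phi_A^{F,d-1}$ of \cite[Section 6]{CFKT}. The weight used there, $w_j=|\det A_\sigma|\max(s_j-1,0)$, satisfies (W) with $\kappa=|\det A_\sigma|$.

\begin{theorem}\label{thm:general}
Let $\beta$ be very generic and $v$ associated with $\sigma$. Assume {\rm (W)} and {\rm (U)}. At each point of $U$, the series $\psi=t^{-\alpha}\phi_v(t^wx)$ is $\kappa$-summable in every regular direction, with growth of minimal type. Its Borel sums are holomorphic solutions of $H_{A,w,\alpha}(\beta)$.
\end{theorem}

We will bound the Borel transform of (\ref{eq:taylor}) term by term. The points $Am$ need not lie in $Q$, so we extend the reduction to all of $\ZZ^d$.

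\begin{lemma}\label{lem:count}
There is a constant $C$ such that, for $a\in\ZZ^d$ and $N\ge1+\|a\|$,
$$
\Psi_a=\sum_{b\in V}\ \sum_{-CN\le k\le\omega(a)}c_{b,k}(x)\,z^k\,\Psi_b,\qquad |c_{b,k}|\le C^NN^k,
$$
where $k$ runs over integers and the $c_{b,k}$ are holomorphic on $U$.
\end{lemma}

{\it Proof.} If a lattice point $a'$ is not in $Q$, then $g(a')<0$ for one of the forms $g$ defining the facets of $Q$. Applying $g$ to (\ref{eq:R1}) gives
\begin{equation}\label{eq:up}
\Psi_{a'}=\frac{z^{-1}}{g(\beta-a')}\sum_{j\in\eta,\ g(a_j)>0}g(a_j)\,x_j\,\Psi_{a'+a_j}.
\end{equation}
Since $g(\beta)\notin\ZZ$, the coefficients are at most $C/|g(a')|$. This step raises $g$ by at least $1$ and lowers none of the other facet forms.

Start from $\Psi_a$. Rewrite each term by (\ref{eq:up}) until its index is in $Q$, and then by Proposition \ref{prop:step} until its index is in $V$. Each final term comes from a chain of steps. The first stage of a chain has at most $CN$ steps and ends at a point of norm at most $CN$. The second stage lowers $\omega\in\Lambda$ at each step, so it also has at most $CN$ steps, all at points of norm at most $CN$. Hence there are at most $C^N$ chains.

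Follow one chain, and write its current term as $c\,z^k\Psi_{a'}$. No step increases $k+\omega(a')$. For (\ref{eq:up}) this holds because $\omega(a'+a_j)\le\omega(a')+1$. As $\omega\ge0$ on $V$, the chain ends with $-CN\le k\le\omega(a)$.

A step of the second stage multiplies $|c|N^{-k}$ by at most $C$. A step (\ref{eq:up}) multiplies it by at most $CN/|g(a')|$. If a given $g$ is used $\ell$ times, the corresponding numbers $|g(a')|$ are distinct positive integers. These steps therefore contribute at most $C^\ell N^\ell/\ell!\le C^\ell e^N$. So $|c|N^{-k}\le C^N$ at the end of the chain. Summing over the chains proves the lemma.\QED

\begin{lemma}\label{lem:uniform}
In Proposition \ref{prop:ode}, replace $\delta$ by $\delta/2$. Then for each $\varepsilon>0$ there is a constant $C$ such that
$$\|Y_\lambda\|\le C^{1+|\lambda|}\,(1+|\lambda|)^{\max(\lambda,0)}\,e^{\varepsilon|\zeta|}$$
for all $\lambda\in\Lambda$, $x\in U'$ and $\zeta\in\Sigma$ with $|\zeta|\ge1$.
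\end{lemma}

{\it Proof.} In each of the finitely many classes of $\Lambda/\ZZ$ choose $\lambda_0<\re\rho$. Since $h\ge0$ on $Q$, the exponents of $\zeta$ in $Y_\lambda$ have positive real part for $\lambda\le\lambda_0$. So $Y_{\lambda-1}=\int_0^\zeta Y_\lambda$ for these $\lambda$, and $\|Y_{\lambda_0}\|\le Ce^{\varepsilon|\zeta|}$ on the whole original sector. Integrating $\ell$ times along a ray gives $\|Y_{\lambda_0-\ell}\|\le C\varepsilon^{-\ell}e^{\varepsilon|\zeta|}$. In the smaller sector, for $|\zeta|\ge1$, Cauchy's inequality on discs of a fixed radius gives $\|Y_{\lambda_0+\ell}\|\le C^{\ell+1}\ell!\,e^{\varepsilon|\zeta|}$.\QED

{\it Proof (of Theorem \ref{thm:general}).} By (U) and the definition of $\eta$, there is $s^*<1$ with $h(a_j),\omega(a_j)\le s^*$ for all $j\notin\eta$. Hence $h(Am),\omega(Am)\le s^*|m|$ for every $m$ in (\ref{eq:taylor}). Put $N=c(1+|m|)$, with a fixed $c\ge1$ such that $N\ge1+\|Am\|$. By Lemma \ref{lem:count},
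$$\cB[z^{-h(Am)}\Psi_{Am}]=\sum_{b,k}c_{b,k}\,\big(Y_{h(Am)-k}\big)_b .$$
This extends the left side to $U'\times\Sigma$. There are at most $CN$ terms, and $|h(Am)-k|\le CN$ in each. Fix $\varepsilon>0$. By Lemma \ref{lem:uniform}, for $|\zeta|\ge1$ each term is at most
$$C^NN^{k+\max(h(Am)-k,\,0)}e^{\varepsilon|\zeta|}\le C^NN^{s^*|m|}e^{\varepsilon|\zeta|},$$
because $k\le\omega(Am)$. Also $|x^m|/m!\le C^NN^{-|m|}$ on $U$. So the $m$-th term of the Borel transform of (\ref{eq:taylor}) is at most
$$C^{1+|m|}\,(1+|m|)^{-(1-s^*)|m|}\,e^{\varepsilon|\zeta|}.$$
The factors in front of the exponential have a finite sum over $m$. By Lemma \ref{lem:conv}, the sum of these terms is $\cB[\psi]$ for $|\zeta|<2$. Hence $\cB[\psi]$ extends to $U'\times\Sigma$ with growth of minimal type. Lemma \ref{lem:solution} finishes the proof.\QED

\begin{corollary}\label{cor:hyperplane}
Let $\beta$ be very generic and $v$ associated with $\sigma$. Assume {\rm (U)}, and suppose that $s_n=s=1+1/k>1$ and $s_j\le1$ for $j<n$. Write $x=(x',x_n)$.
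\begin{enumerate}
\item[(a)] For $x'$ in a non-empty open subset of $\CC^{n-1}$, the series $\phi_v$ is $k$-summable with respect to $x_n$ in all but finitely many directions $\vartheta$. Its sum $\Phi_\vartheta$ is a holomorphic solution of $H_A(\beta)$, and $\phi_v$ is its Gevrey asymptotic expansion of order $s$ along $x_n=0$.
\item[(b)] Let $w=(0,\ldots,0,w_n)$ with $w_n>0$, and $\kappa=kw_n$. Then $\cS_0[\psi](x,1)=\Phi_{\arg x_n}(x)$ whenever $\arg x_n$ is not one of the excluded directions.
\end{enumerate}
\end{corollary}

The choice $w_n=(s-1)|\det A_\sigma|$ gives \cite[Theorem 9]{CFKT}.

\medskip
{\it Proof.} Here $\nu(u)=u_n/k$, so the pair $(w,\kappa)$ in (b) satisfies (W). We may take $\alpha=0$: another value multiplies $\psi$ by $t^{-\alpha}$, and by Watson's lemma does the same to its sum. Write $\phi_v=\sum_\ell f_\ell(x')x_n^\ell$, and let
$$\hat\phi(x',\xi)=\sum_\ell \frac{f_\ell(x')\,\xi^{\ell/k}}{\Gamma(1+\ell/k)}$$
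be its Borel transform with respect to $x_n$. Then $\cB[\psi](x,\zeta)=\hat\phi(x',x_n^k\zeta)$. Fix a non-zero value of $x_n$ taken on $U$. Theorem \ref{thm:general} then shows that $\phi_v$ is $k$-summable in all but finitely many directions, with growth of minimal type. The rest of (a) is (\ref{eq:gevrey}) and Lemma \ref{lem:solution}, with $x_n$ in place of $t$.

For any $x_n\ne0$, the substitution $\xi=x_n^k\zeta$ in (\ref{eq:laplace}) gives
$$\cS_\theta[\psi](x,t)=\Phi_\vartheta(x',x_nt^{w_n}),\qquad\vartheta=\arg x_n+w_n\theta .$$
Since the growth is of minimal type, we may put $\theta=0$ and $t=1$. This is (b).\QED

\begin{thebibliography}{99}

\bibitem{Ado} A.~Adolphson, \textit{Hypergeometric functions and rings generated by monomials}, Duke Math. J. 73 (1994), 269--290.

\bibitem{Bal} W.~Balser, \textit{From divergent power series to analytic functions}, Lecture Notes in Math. 1582, Springer, 1994.

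\bibitem{Beu} F.~Beukers, \textit{Irreducibility of $A$-hypergeometric systems}, Indag. Math. 21 (2011), 30--39.

\bibitem{CFG} F.-J.~Castro-Jim\'enez, M.~C.~Fern\'andez-Fern\'andez and M.~Granger, \textit{Gevrey expansions of hypergeometric integrals II}, arXiv:1904.07584.

\bibitem{CFKT} F.-J.~Castro-Jim\'enez, M.~C.~Fern\'andez-Fern\'andez, T.~Koike and N.~Takayama, \textit{Irregular modified $A$-hypergeometric systems}, Trans. Amer. Math. Soc. 367 (2015), 5415--5445. Statement numbers refer to arXiv:1207.1533.

\bibitem{CG} F.-J.~Castro-Jim\'enez and M.~Granger, \textit{Gevrey expansions of hypergeometric integrals I}, arXiv:1212.1410.

\bibitem{DS} A.~Douai and C.~Sabbah, \textit{Gauss--Manin systems, Brieskorn lattices and Frobenius structures (I)}, Ann. Inst. Fourier 53 (2003), 1055--1116.

\bibitem{Fer} M.~C.~Fern\'andez-Fern\'andez, \textit{Irregular hypergeometric $D$-modules}, Adv. Math. 224 (2010), 1735--1764.

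\bibitem{GG} I.~M.~Gel'fand and M.~I.~Graev, \textit{GG-functions and their relations to $A$-hypergeometric functions}, arXiv:math/9905134.

\bibitem{GGZ} I.~M.~Gel'fand, M.~I.~Graev and A.~V.~Zelevinsky, \textit{Holonomic systems of equations and series of hypergeometric type}, Dokl. Akad. Nauk SSSR 295 (1987), 14--19.

\bibitem{GKZ} I.~M.~Gel'fand, A.~V.~Zelevinsky and M.~M.~Kapranov, \textit{Hypergeometric functions and toral manifolds}, Funct. Anal. Appl. 23 (1989), 94--106.

\bibitem{Kou} A.~G.~Kouchnirenko, \textit{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. 32 (1976), 1--31.

\bibitem{LR} M.~Loday-Richaud and P.~Remy, \textit{Resurgence, Stokes phenomenon and alien derivatives for level-one linear differential systems}, arXiv:1006.2613.

\bibitem{Tak} N.~Takayama, \textit{Modified $A$-hypergeometric systems}, Kyushu J. Math. 63 (2009), 113--122.

\end{thebibliography}
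\end{document}
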